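\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restatehomology}{Theorem~\ref{thm:homology}}
\newtheorem*{restatemain}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On dynamical coherence for $3$-manifolds with nilpotent fundamental group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a strong (absolutely) partially hyperbolic diffeomorphism of a closed $3$-manifold with nilpotent fundamental group. We give a short proof of the theorem of Brin--Burago--Ivanov and Parwani that $f$ is dynamically coherent and that its stable and unstable foliations are quasi-isometric. One argument covers both the torus and the Heisenberg manifolds. It uses no volume estimates and no classification of foliations.

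On the way we recover Parwani's theorem that the action of $f$ on first homology is partially hyperbolic, for which pointwise partial hyperbolicity is enough.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected $3$-manifold with universal cover $\tM$.

\begin{definition}
A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if $Df$ preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles and, for some Riemannian metric,
\[
\|Df v^s\|<\|Df v^c\|<\|Df v^u\| \quad\text{and}\quad \|Df v^s\|<1<\|Df v^u\|
\]
whenever $v^\sigma\in E^\sigma$ are unit vectors at a common point. It is \emph{strong} (or absolutely) partially hyperbolic if this holds even when the three vectors are based at different points.
\end{definition}

The bundles $E^s$ and $E^u$ integrate uniquely to foliations $\F^s$ and $\F^u$ \cite{HPS}. The plane fields $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$ may fail to be integrable.

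\begin{definition}
The map $f$ is \emph{dynamically coherent} if each of $E^{cs}$ and $E^{cu}$ is tangent to an $f$-invariant $C^0$ foliation. A foliation of $\tM$ is \emph{quasi-isometric} if, for some $C$, any two points $y,z$ of a leaf are joined within that leaf by a path of length at most $C(1+d(y,z))$.
\end{definition}

Brin, Burago, and Ivanov \cite{BBI} proved that the lifted stable and unstable foliations of a strong partially hyperbolic diffeomorphism of $T^3$ are quasi-isometric. They did so by studying the large-scale position of the branching foliations of \cite{BI}, and coherence then followed from a criterion of Brin \cite{Brin}. Parwani \cite{Parwani} extended this to all nilpotent fundamental groups. He quotes the torus case, and treats the other manifolds with Waldhausen's theorem on fiber preserving maps and several comparisons of length with volume. Hammerlindl \cite{Ham} independently proved coherence on those other manifolds, by volume estimates in the Heisenberg group. Later, Potrie \cite{Potrie} and Hammerlindl and Potrie \cite{HP} obtained stronger results, for pointwise partial hyperbolicity, using branching foliations and a coarse classification of Reebless foliations. Our purpose is a direct proof of the original theorems.

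\subsection{Examples}

\begin{example}[Automorphisms]
An automorphism of $T^3$ whose eigenvalues have distinct moduli is strong partially hyperbolic. So is an automorphism of a compact quotient of the Heisenberg group that acts hyperbolically on first homology. On $T^3$ there can be two expanding eigenvalues. For a map in such a homotopy class, comparing length with volume bounds the unstable expansion only by their product, and so the torus has required a separate argument.
\end{example}

\begin{example}[Incoherence]\label{ex:hhu}
Rodriguez Hertz, Rodriguez Hertz, and Ures \cite{HHU} built a partially hyperbolic diffeomorphism of $T^3$ that is not dynamically coherent. Thus the word ``strong'' is needed in Theorem~\ref{thm:main}.
\end{example}

\subsection{Statement of results}

We prove the main theorems of \cite{Parwani}, namely those of its Sections 5 and 6.

\begin{theorem}\label{thm:homology}
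If $\pi_1(M)$ is nilpotent and $f\colon M\to M$ is partially hyperbolic, then the action of $f$ on $H_1(M,\R)$ has an eigenvalue of modulus greater than $1$ and an eigenvalue of modulus less than $1$.
\end{theorem}

\begin{theorem}\label{thm:main}
If $\pi_1(M)$ is nilpotent and $f\colon M\to M$ is strong partially hyperbolic, then $f$ is dynamically coherent, and the lifts of $\F^s$ and $\F^u$ to $\tM$ are quasi-isometric.
\end{theorem}

Both follow from Proposition~\ref{prop:key}, which says that a certain component $H$ of Franks' semiconjugacy \cite{Franks} collapses no unstable arc. If it did, some recurrent unstable leaf would drift sublinearly through the fundamental group. Its return loops could then be reassembled into a contractible loop transverse to $E^{cs}$, and there are no such loops. This argument is the new step, and it replaces both the volume estimates and the analysis of branching foliations. Coherence and quasi-isometry then follow quickly, since in the strong case $H$ is constant along $E^{cs}$.

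Apart from textbook facts, we quote two results: the absence of the loops just mentioned (Theorem~\ref{thm:cycles}) and the list of nilpotent $3$-manifold groups (Theorem~\ref{thm:groups}). Both also underlie \cite{Parwani}. The first is the common starting point of all the proofs cited above. It holds on every closed $3$-manifold, and also for incoherent maps such as Example~\ref{ex:hhu}. We assume neither the torus case nor Brin's criterion, and we never need to know the homeomorphism type of $M$.

Several ideas are borrowed. Averaging return loops goes back to Schwartzman \cite{Schwartzman} and Fried \cite{Fried}, and semigroups of deck transformations appear, in connection with center-stable leaves, in \cite{BBI}. The commutator argument in Lemma~\ref{lem:words} is known from the identity problem for semigroups \cite{KNP,BCM}. The comparison of rates in Lemma~\ref{lem:cs} is the idea behind \cite{Brin}. Proving coherence first and a global product structure afterwards follows \cite{Ham}, and the final count of translates of a leaf is as in \cite{Parwani,Potrie}.

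Section~\ref{sec:prelim} contains the topological and algebraic preliminaries. Theorem~\ref{thm:homology} is proved in Section~\ref{sec:homology} and Theorem~\ref{thm:main} in Section~\ref{sec:coherence}. Section~\ref{sec:questions} poses two questions.

\section{Contractible cycles and nilpotent groups}\label{sec:prelim}

Let $f$ be partially hyperbolic. We work on $\tM$ and keep the same names for the lifted bundles and for a fixed lift of $f$. The group $\Gamma=\pi_1(M)$ acts on $\tM$, and $f\circ g=f_*(g)\circ f$ for $g\in\Gamma$. Orient $E^u$ on $\tM$ and let $\phi^t$ be the unit speed flow along it. This flow commutes with the subgroup $\Gamma^+\subset\Gamma$, of index at most two, that preserves the orientation. An \emph{unstable arc} is a nondegenerate compact orbit segment of $\phi^t$. The letter $C$ denotes constants that may change from line to line.

\subsection{Contractible cycles}

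\begin{theorem}[Burago and Ivanov \cite{BI}, Novikov \cite{Novikov}]\label{thm:cycles}
No closed $C^1$ curve in $\tM$ is everywhere transverse to $E^{cs}$.
\end{theorem}

In detail, Burago and Ivanov show that on a finite cover of $M$ where the bundles are orientable, $E^{cs}$ is a uniform limit of tangent plane fields of $C^0$ foliations with $C^1$ leaves and no Reeb components. Novikov's theorem (see \cite{Solodov} for the $C^0$ case) says that such a foliation has no null-homotopic closed transversal. A closed curve transverse to $E^{cs}$ is transverse to every close enough approximation, which gives the statement above. We use it only in the next lemma.

Given $\delta>0$ and $x\in\tM$, call $g\in\Gamma^+$ a \emph{$\delta$-return at $x$} if there are $y\in\tM$ and $t\ge1$ with $d(y,x)<\delta$ and $d(\phi^ty,gx)<\delta$.

\begin{lemma}\label{lem:returns}
There is $\delta>0$ such that, for every $x$, no nonempty product of $\delta$-returns at $x$ has finite order.
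\end{lemma}

\begin{proof}
The ends of an unstable arc of length at least $1$ can be moved by up to $\delta$ while changing its tangent vectors by $O(\delta)$. So if $\delta$ is small, each $\delta$-return $g$ gives a curve from $x$ to $gx$ that is positively transverse to $E^{cs}$. If $g,h\in\Gamma^+$ have such curves, so does $gh$: follow the curve of $g$ by the $g$-translate of the curve of $h$. A product of finite order therefore gives a closed positively transverse curve. Rounding its corners contradicts Theorem~\ref{thm:cycles}.
\end{proof}

\subsection{Nilpotent fundamental groups}

\begin{theorem}[Thomas \cite{Thomas}; see also \cite{EM}]\label{thm:groups}
If the fundamental group of a closed $3$-manifold is nilpotent, then it is finite, abelian, or a lattice in the three-dimensional real Heisenberg group.
\end{theorem}

From now on $\Gamma$ is nilpotent. Its quotient by its finite torsion subgroup is then a lattice in a group $G$, which is either $\R^d$ with $d\ge0$ or the Heisenberg group. We use the same letter for an element of $\Gamma$ and its image in $G$. In exponential coordinates $G$ is a vector space, on which we fix a norm, and the product is
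\[
gh=g+h+\tfrac12[g,h].
\]
The Lie bracket takes values in the central subspace $Z=[G,G]$, which is zero or a line. It depends only on the images $\bar g,\bar h$ of $g,h$ in $G/Z=H_1(M,\R)$.

A lattice in $G$ meets $Z$ in a lattice and projects to a lattice in $G/Z$, and its automorphisms extend to automorphisms of $G$, which are linear in these coordinates \cite{Malcev}. Let $\Phi$ be the extension of $f_*$. It induces on $G/Z$ the action $A$ of $f$ on homology, and it acts on $Z$ by $\pm1$. Hence $|\Phi(g)|\le|g|+C|\bar g|$. By the product formula, for $c,c'$ in a bounded set and all $g\in G$,
\begin{equation}\label{eq:group}
|c\,g\,c'|\le C(1+|g|)\qquad\text{and}\qquad |c\,\Phi(g)\,c'|\le |g|+C(1+|\bar g|).
\end{equation}

\begin{lemma}\label{lem:words}
Let $F$ be a finite subset of a lattice in $G$. Suppose that some sequence $g_1,g_2,\dots$ in $F$ satisfies
\[
\sup_{i\ge0}|g_{i+1}\cdots g_{i+k}|=o(k)\qquad\text{as }k\to\infty.
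\]
Then the identity is a nonempty product of elements of $F$.
\end{lemma}

\begin{proof}
If an element of $F$ is missing from arbitrarily long blocks of the sequence, then a limit of shifts of the sequence omits it and still satisfies the hypothesis. Shrinking $F$ in this way, we may assume that each element of $F$ occurs with bounded gaps. Along a subsequence of $k$, the frequency of each $g\in F$ among $g_1,\dots,g_k$ then tends to a limit $p_g>0$.

We use the following fact. If vectors in a discrete subgroup of a vector space satisfy a linear relation with positive coefficients, then they satisfy one with positive integer coefficients. Indeed, the relations form a subspace defined over $\mathbb{Q}$, in which rational points are dense.

If the elements of $F$ commute, their products are sums. So they lie in a discrete additive subgroup of $G$, and the hypothesis gives $\sum p_g\,g=0$. Hence $\prod_{g\in F} g^{n_g}$ is the identity for some integers $n_g\ge1$.

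Otherwise, the same reasoning in $G/Z$ gives a product $w=\prod_{g\in F} g^{n_g}$ that lies in $Z$, with all $n_g\ge1$. Since $w$ is central, it is unchanged by cyclic permutations of its factors. Thus $g^{-1}w$ is a product of elements of $F$ for every $g\in F$. Choose $g,h\in F$ with $[g,h]\ne0$. Then
\begin{align*}
g^nh^n(g^{-1}w)^n(h^{-1}w)^n&=2nw+n^2[g,h],\\
h^ng^n(h^{-1}w)^n(g^{-1}w)^n&=2nw-n^2[g,h]
\end{align*}
are products of elements of $F$. They lie in an infinite cyclic subgroup of $Z$, and for large $n$ they have opposite signs. A product of suitable positive powers of the two is the identity.
\end{proof}

\section{Induced action on homology}\label{sec:homology}

We first compare $f$ with $\Phi$. Choose a smooth compactly supported function $\chi$ on $\tM$ whose $\Gamma$-translates sum to $1$, and define $P\colon\tM\to G$ by $P(y)=\sum_{g\in\Gamma}\chi(g^{-1}y)\,g$. Left translations of $G$ are affine, so $P(gy)=gP(y)$. Define $e\colon\tM\to G$ by
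\[
P(fy)=\Phi(P(y))\,e(y).
\]
The map $e$ is continuous and $\Gamma$-invariant, hence bounded.

Let $b>1$ be the minimum of $\|Dfv\|$ over unit vectors $v\in E^u$. Split $H_1(M,\R)=V\oplus W$ into $A$-invariant subspaces so that the eigenvalues have modulus at least $b$ on $V$ and less than $b$ on $W$. We do not yet know that $V\neq0$. Let $\ell(g)$ be the $V$-component of $\bar g$, and define $H\colon\tM\to V$ by
\[
H(y)=\ell(P(y))+\sum_{n\ge0}A^{-n-1}\ell\bigl(e(f^ny)\bigr).
\]
The series converges uniformly and its terms are $\Gamma$-invariant. So $H$ is continuous, $H-\ell\circ P$ is bounded, and
\[
H(fy)=AH(y),\qquad H(gy)=H(y)+\ell(g)\quad\text{for }g\in\Gamma.
\]
The derivative of $\ell\circ P$ is $\Gamma$-invariant, hence bounded, and therefore
\begin{equation}\label{eq:lip}
|H(y)-H(z)|\le C(1+d(y,z)).
\end{equation}

\begin{lemma}\label{lem:drift}
There is $\theta\in(0,1)$ such that, if $z=\phi^ty$ with $t\ge1$ and $H(y)=H(z)$, then $|P(y)^{-1}P(z)|\le Ct^\theta$.
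\end{lemma}

\begin{proof}
Fix $r\in(1,b)$ larger than the moduli of the eigenvalues of $A$ on $W$, and let $\theta=\log_b r$. Put $n=\lceil\log_bt\rceil$, and for $0\le j\le n$ put
\[
y_j=f^{j-n}y,\qquad z_j=f^{j-n}z,\qquad \Delta_j=P(y_j)^{-1}P(z_j).
\]
We have $d(y_0,z_0)\le1$, so $|\Delta_0|\le C$ by equivariance and compactness. Moreover
\[
\Delta_{j+1}=e(y_j)^{-1}\,\Phi(\Delta_j)\,e(z_j).
\]
The $V$-component of $\bar\Delta_j$ is bounded because $H(y_j)=H(z_j)$. Its $W$-component $w_j$ satisfies $|w_{j+1}-Aw_j|\le C$. Hence $|\bar\Delta_j|\le Cr^j$. Now \eqref{eq:group} gives $|\Delta_{j+1}|\le|\Delta_j|+Cr^j$, and summing yields $|\Delta_n|\le Cr^n\le Ct^\theta$.
\end{proof}

\begin{proposition}\label{prop:key}
For every $R\ge0$ there is $K$ such that each unstable arc $J$ with $\diam H(J)\le R$ has length at most $K$. In particular, $H$ is not constant on any unstable arc.
\end{proposition}

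\begin{proof}
The second statement follows from the first, since if $H$ is constant on $J$ then it is constant on every $f^nJ$.

Suppose that there are unstable arcs $J_m$ with lengths tending to infinity and $\diam H(J_m)\le R$. Choose $n_m\to\infty$ so slowly that the lengths of the arcs $f^{-n_m}J_m$ still tend to infinity. The diameters of their images $A^{-n_m}H(J_m)$ tend to zero. Translating their midpoints into a compact set and passing to a limit, we find an entire unstable leaf on which $H$ is constant.

The union of all such leaves is closed and $\Gamma$-invariant. Its projection to the compact manifold $\tM/\Gamma^+$ therefore contains a minimal set of the flow. Let $x\in\tM$ project to a point of this set, and take $\delta$ from Lemma~\ref{lem:returns}. A point of a compact minimal set returns to each of its neighborhoods with bounded gaps. So there are a constant $T$, times $0=t_0<t_1<\cdots$, and elements $\gamma_i\in\Gamma^+$ such that the points $x_i=\phi^{t_i}x$ satisfy
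\[
1\le t_{i+1}-t_i\le T\qquad\text{and}\qquad d(x_i,\gamma_ix)<\delta.
\]
Each $g_i=\gamma_{i-1}^{-1}\gamma_i$ is a $\delta$-return at $x$. These elements take finitely many values, since $d(x,g_ix)\le T+2\delta$.

Write $P(x_i)=\gamma_ic_i$, where $c_i=P(\gamma_i^{-1}x_i)$ is bounded. In $G$ we have
\[
g_{i+1}\cdots g_{i+k}=\gamma_i^{-1}\gamma_{i+k}=c_i\,P(x_i)^{-1}P(x_{i+k})\,c_{i+k}^{-1}.
\]
As $H$ is constant on the leaf of $x$, Lemma~\ref{lem:drift} and \eqref{eq:group} bound the norm of this element by $C(kT)^\theta$, uniformly in $i$. By Lemma~\ref{lem:words}, some nonempty product of the $g_i$ is trivial in $G$, and so has finite order in $\Gamma$. This contradicts Lemma~\ref{lem:returns}.
\end{proof}

\begin{restatehomology}
If $\pi_1(M)$ is nilpotent and $f\colon M\to M$ is partially hyperbolic, then the action of $f$ on $H_1(M,\R)$ has an eigenvalue of modulus greater than $1$ and an eigenvalue of modulus less than $1$.
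\end{restatehomology}

\begin{proof}
By Proposition~\ref{prop:key}, $H$ is not constant, so $V\ne0$. Thus $A$ has an eigenvalue of modulus at least $b>1$. For the other eigenvalue, apply this to $f^{-1}$.
\end{proof}

\section{Dynamical coherence}\label{sec:coherence}

Now let $f$ be strong partially hyperbolic. Then there is $a\in(1,b)$ such that $\|Df^n|_{E^{cs}}\|\le Ca^n$ for all $n\ge0$. A \emph{$cs$-curve} is a piecewise $C^1$ curve tangent to $E^{cs}$.

\subsection{Integrability of $E^{cs}$}

\begin{lemma}\label{lem:cs}
The map $H$ is constant on every $cs$-curve.
\end{lemma}

\begin{proof}
If a $cs$-curve joins $y$ to $z$, then $d(f^ny,f^nz)=O(a^n)$. By \eqref{eq:lip},
\[
|H(y)-H(z)|=\bigl|A^{-n}\bigl(H(f^ny)-H(f^nz)\bigr)\bigr|=O\bigl(a^n\|A^{-n}|_V\|\bigr).
\]
This tends to zero, because the eigenvalues on $V$ have modulus at least $b>a$.
\end{proof}

\begin{proposition}\label{prop:foliation}
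The bundle $E^{cs}$ is tangent to a foliation $\F^{cs}$ of $\tM$ that is invariant under $f$ and $\Gamma$.
\end{proposition}

\begin{proof}
Let $D\subset\R^2$ be the open unit disk. Around any point, take smooth coordinates $(p,s)\in D\times(-2,2)$ in which $E^{cs}$ has the equation $ds=\alpha(p,s)\cdot dp$, with $\alpha$ continuous and $|\alpha|<1/4$. By a \emph{lift} of a piecewise $C^1$ path in $D$ we mean a $cs$-curve that projects to it. Lifts are solutions of a scalar ordinary differential equation. By Peano's theorem they exist from any initial point, and they continue until they leave the chart.

First, $H$ is not constant on any vertical segment. Indeed, every point close to the midpoint of such a segment is joined to the segment by a lift of a short straight path. By Lemma~\ref{lem:cs}, $H$ would be constant on an open set, contrary to Proposition~\ref{prop:key}.

Second, lifts are unique. Suppose that two lifts of one path start together and end at different points. From any point of the vertical segment between these ends, lift the path backward. This third lift must meet one of the first two, since it starts between them and they come together. Hence $H$ is constant on the segment, which is impossible. Uniqueness implies that lifts depend continuously on initial conditions and parameters \cite[Chapters II and V]{Hartman}.

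Now let $|s|<1$ and $p,q\in D$. Starting at $(0,s)$, lift the broken line from $0$ through $q$ to $p$. This line has length less than $3$, so the lift stays in the chart. The endpoint lies above $p$ and depends continuously on $q$, and $H$ takes the value $H(0,s)$ there. By the first step, the endpoint does not depend on $q$. Call it $(p,\psi(p,s))$.

It follows that the graph of $\psi(\cdot,s)$ contains a lift of every straight segment in $D$. So $\psi(\cdot,s)$ has the continuous gradient $\alpha(p,\psi(p,s))$, and its graph is a $C^1$ surface tangent to $E^{cs}$. The function $\psi$ is continuous, and by uniqueness it is strictly increasing in $s$. Thus $(p,s)\mapsto(p,\psi(p,s))$ is a foliation chart. By uniqueness again, each $cs$-curve in this chart stays in one plaque. The charts are therefore compatible, and two points lie on the same leaf exactly when a $cs$-curve joins them. This relation is invariant under $f$ and $\Gamma$.
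\end{proof}

\subsection{Quasi-isometry of the stable and unstable foliations}

Proposition~\ref{prop:key} allows us to slide an unstable arc as far as we like along $\F^{cs}$.

\begin{lemma}\label{lem:slide}
Suppose that an unstable arc $J$ runs from a leaf $L$ of $\F^{cs}$ to a leaf $L'$. Then from every point of $L$ there is an unstable arc to $L'$ that runs in the same direction as $J$ and has the same image under $H$.
\end{lemma}

\begin{proof}
Take $K$ from Proposition~\ref{prop:key} with $R=\diam H(J)$. The foliations $\F^{cs}$ and $\F^u$ are transverse and descend to the compact manifold $M$. So there is $\eta>0$ with the following property. If an unstable arc of length at most $K$ starts at $y$, and $z$ is within distance $\eta$ of $y$ along a leaf of $\F^{cs}$, then holonomy along $\F^{cs}$ carries the arc to an unstable arc starting at $z$. Holonomy preserves the direction and keeps each point on its leaf of $\F^{cs}$. By Lemma~\ref{lem:cs}, it preserves the image under $H$.

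Apply this to $J$. The new arc has image $H(J)$, so its length is again at most $K$, and the step can be repeated with the same $\eta$. Finitely many steps reach any point of $L$.
\end{proof}

\begin{restatemain}
If $\pi_1(M)$ is nilpotent and $f\colon M\to M$ is strong partially hyperbolic, then $f$ is dynamically coherent, and the lifts of $\F^s$ and $\F^u$ to $\tM$ are quasi-isometric.
\end{restatemain}

\begin{proof}
Proposition~\ref{prop:foliation}, applied to $f$ and $f^{-1}$, gives dynamical coherence. By the same symmetry it suffices to prove quasi-isometry for $\F^u$.

Fix a leaf $L$ of $\F^{cs}$. The union of the unstable leaves that meet $L$ is also a union of leaves of $\F^{cs}$, by Lemma~\ref{lem:slide}. A set saturated by both foliations is open, and so is its complement. Hence every unstable leaf meets $L$.

Since $V\ne0$, there is $g\in\Gamma^+$ with $\ell(g)\ne0$. Then $gL\neq L$, because $H$ takes different values on these leaves. By the previous paragraph there is an unstable arc $J$ from $L$ to $gL$. Let $R=\diam H(J)$, and take $K$ from Proposition~\ref{prop:key}. For $k\in\mathbb{Z}$, the arc $g^kJ$ runs from $g^kL$ to $g^{k+1}L$, in the same direction as $J$.

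Take any unstable leaf, and start at a point where it meets $L$. Apply Lemma~\ref{lem:slide} successively to $J,gJ,\dots$, and in the other direction to the reverses of $g^{-1}J,g^{-2}J,\dots$. This produces consecutive arcs $J_k$, $k\in\mathbb{Z}$, of the given leaf with
\[
H(J_k)=H(J)+k\,\ell(g).
\]
Each has length at most $K$. They cover the leaf, since their images under the continuous map $H$ go to infinity as $k\to\pm\infty$. If $y\in J_i$ and $z\in J_j$, the unstable arc between them has length at most $K(|i-j|+1)$, while \eqref{eq:lip} gives
\[
|i-j|\,|\ell(g)|-R\le|H(y)-H(z)|\le C(1+d(y,z)).
\]
The constants do not depend on the leaf, so the lift of $\F^u$ is quasi-isometric.
\end{proof}

\section{Questions}\label{sec:questions}

The work of Burago and Ivanov enters our proof only through Theorem~\ref{thm:cycles}, whose statement mentions no foliations.

\begin{question}
Can Theorem~\ref{thm:cycles} be proved without constructing branching foliations?
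\end{question}

Strong partial hyperbolicity was used only in Lemma~\ref{lem:cs}. On Heisenberg manifolds, coherence is known without that hypothesis \cite{HP}, and the argument above does not recover this extension.

\begin{question}
Is there a direct proof of Lemma~\ref{lem:cs} for all partially hyperbolic diffeomorphisms of Heisenberg manifolds?
\end{question}

\end{document}
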